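\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}

\title{Resonant stability of periodically driven particles on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Schr\"odinger equation with a time-periodic potential on a flat torus. On the circle, the Floquet operator is known to be pure point when the driving frequency is commensurate with the free energies. We prove that this holds in every dimension and for potentials of any size, including merely bounded ones and $N$-body Coulomb interactions. At every other frequency, we prove that a generic smooth potential produces purely singular continuous spectrum.
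\end{abstract}

\section{Introduction}

A confined quantum system that is driven periodically in time may or may not escape to arbitrarily high energies. Since the work of Enss and Veseli\'c \cite{EV} and Bellissard \cite{Bel}, deciding between the two possibilities has been known as the quantum stability problem. It is a spectral problem: no state escapes if and only if the evolution over one period, the Floquet operator, has pure point spectrum \cite{EV}. The standard test case is the pulsed rotor, a particle on a circle or a torus in a time-periodic potential.

Two regimes have been studied. For \emph{non-resonant} frequencies, KAM methods give pure point spectrum if the potential is small and regular and if the frequency avoids an exceptional set, which depends on the potential. See \cite{Bel,DS,DLSV} for the circle and \cite{EK} for tori of higher dimension. A frequency is \emph{resonant} if it is commensurate with all the free energies. For a rotor driven by $\delta$-kicks, this is the unstable regime, called quantum resonance \cite{IS,CG}. For the pulsed rotor on the circle, on the other hand, Enss and Veseli\'c showed that the spectrum at resonance is pure point for any strength of the drive; see also \cite{ADE,Wang}.

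Their argument is one-dimensional. On the circle, the energy $|k+m|^2-|k|^2$ of a transition with fixed momentum transfer $m\neq0$ diverges as $k\to\infty$. The drive therefore changes the Floquet operator only by a phase and a compact operator. In dimension $d\geq 2$, or for several particles, this energy stays bounded along a whole hyperplane. Resonant transitions then occur at arbitrarily high momentum and compactness is lost. The best general results that we know of in this setting are bounds $O(t^\varepsilon)$ on the Sobolev norms for smooth potentials \cite{Bou2,BM,BLM}, and logarithmic refinements under more regularity. Such bounds exclude absolutely continuous spectrum, but not singular continuous spectrum.

This leaves the following question: for which tori and which frequencies is the system stable under \emph{every} drive? We answer it completely. The system is stable under every drive if and only if the frequency is resonant. In the resonant case we need neither smallness nor smoothness of the potential. In the non-resonant case, Diophantine frequencies included, a generic smooth potential has no Floquet eigenfunction at all.

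At resonance we show that the spectrum is countable. We treat the resonant hyperplanes and their intersections like the cluster decompositions of an $N$-body problem \cite{Hun}. The technique of obtaining pure point spectrum from countability, by induction over clusters, is used in \cite{DHLV} for interacting particles in a Stark field. Here there are infinitely many ``clusters'', and we organize them in a graded $C^*$-algebra of the kind introduced by Boutet de Monvel and Georgescu \cite{ABG}. Decompositions along resonant sublattices are familiar in the analysis of tori, see e.g.\ \cite{AM,BLM}. Away from resonance we use the Baire category theorem, as in \cite{Gor,dRMS,Sim}. There the main difficulty is that a smooth potential couples only very weakly to high momenta, and that it moves all the quasi-energies at once.

\section{Result}

Let $M=\R^d/\Gamma$ be a flat torus, $d\geq1$, with dual lattice
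$$
L=\{k\in\R^d : k\cdot\gamma\in2\pi\Z \text{ for all }\gamma\in\Gamma\}.
$$
Fix a period $T>0$ and put $\omega=2\pi/T$ and $\Sc=\R/T\Z$. We consider the equation
\begin{equation}\label{eq:schr}
i\partial_t u=-\Delta u+V(t,x)u
\end{equation}
in $\cH=L^2(M)$, where $V$ is a real function on $\Sc\times M$. Its propagator is denoted by $U_V(t)$, and $U_V=U_V(T)$ is the Floquet operator. We call the pair $(M,T)$ \emph{resonant} if
$$
|k|^2\in\omega\Q\qquad\text{for all }k\in L.
$$
On the standard torus $\R^d/(2\pi\Z)^d$ this just means that $\omega$ is rational.

A subspace $E\subset\R^d$ is \emph{rational} if it is spanned by $L\cap E$. A potential is \emph{admissible} if it is a finite sum of real functions of the following two types.
\begin{enumerate}
\item[(A)] Functions in $L^1(\Sc;C(M))$.
\item[(B)] Functions in $L^q(\Sc\times M)$ whose spatial Fourier coefficients are supported in a rational subspace $E$ of dimension $r\geq1$, where $1+r/2<q<\infty$.
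\end{enumerate}
Taking $E=\R^d$, we see that every bounded measurable potential is admissible. Smaller subspaces serve to include pair interactions. The propagator is constructed in Lemma \ref{lem:basic}.

For a compact set $\Sigma\subset\C$, let $\Sigma'$ be its set of accumulation points, and define $\Sigma^{(0)}=\Sigma$ and $\Sigma^{(j+1)}=(\Sigma^{(j)})'$.

\begin{theorem}[Stability at resonance]\label{thm:pp}
Let $(M,T)$ be resonant and let $V$ be admissible. Then $\sigma(U_V)^{(d+1)}=\emptyset$. In particular, $\sigma(U_V)$ is countable and $U_V$ has pure point spectrum.
\end{theorem}

To see what this says about the dynamics, let $\Pi_R$ be the projection onto the momenta $|k|\leq R$. Expand $u(0)$ in eigenvectors of $U_V$. This gives $u(t)=\sum_j c_je^{-i\lambda_jt}\phi_j(t)$, with continuous $T$-periodic functions $\phi_j:\R\to\cH$ that are orthonormal at each time. The series converges uniformly in $t$, and we obtain the following.

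\begin{corollary}\label{cor:dyn}
Under the assumptions of Theorem \ref{thm:pp}, every solution $u:\R\to L^2(M)$ of \eqref{eq:schr} is almost periodic, and
$$
\lim_{R\to\infty}\ \sup_{t\in\R}\|(1-\Pi_R)u(t)\|=0 .
$$
\end{corollary}

So no fraction of the mass is ever transferred to infinite momentum. The corollary does not assert that Sobolev norms stay bounded, and we make no claim about that.

Our second result shows that the resonance condition cannot be weakened in any way.

\begin{theorem}[Instability away from resonance]\label{thm:sc}
Suppose that $(M,T)$ is not resonant. Then there is a dense $G_\delta$ set of potentials $V\in C^\infty(\Sc\times M;\R)$ for which $U_V$ has purely singular continuous spectrum.
\end{theorem}

For these potentials, Wiener's theorem gives $N^{-1}\sum_{n=1}^N\|\Pi_Ru(nT)\|^2\to0$ for every solution and every $R$. Hence \emph{every} nonzero solution is unbounded in $H^s$ for every $s>0$. An example of a time-periodic potential on the circle with growing Sobolev norms was given by Bourgain \cite{Bou1}. Together, the two theorems answer the question of the introduction.

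\begin{corollary}\label{cor:iff}
The operator $U_V$ has pure point spectrum for every smooth real $V$ if and only if $(M,T)$ is resonant.
\end{corollary}

We add three comments.

\medskip
\noindent\textbf{Remark 1.} Theorem \ref{thm:pp} applies to $V=f(t)W(x)$ with $W$ continuous and $f\in L^1(\Sc)$, however narrow the pulse $f$ is. Thus the continuous spectrum of the resonant kicked rotor disappears, in every dimension, as soon as the kicks have a nonzero duration.

\medskip
\noindent\textbf{Remark 2.} Theorem \ref{thm:sc} is consistent with the KAM theorems, in which the frequency is selected after the potential. It shows that this order is unavoidable: no arithmetic condition on a non-resonant frequency guarantees stability for all small smooth potentials. We do not know whether the same is true for analytic potentials.

\medskip
\noindent\textbf{Remark 3.} For potentials of type (A), and in particular for all continuous potentials, the proof of Theorem \ref{thm:pp} is self-contained. Potentials of type (B) and Theorem \ref{thm:sc} require the recent Strichartz estimates quoted in Theorem \ref{thm:str}. Corollary \ref{cor:iff} does not depend on these recent results, see Remark \ref{rem:1d}.

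\subsection{Interacting particles and boxes}

Consider $N$ particles on $\R^3/(2\pi\Z)^3$ with the Hamiltonian
$$
H(t)=\sum_{i=1}^N\big(-\Delta_{x_i}+W(t,x_i)\big)+\sum_{i<j}v(x_i-x_j),
$$
where $W$ is bounded and $T$-periodic and $v$ is the periodic Coulomb potential. Each pair term is of type (B) with $r=3$ and $5/2<q<3$. So for rational $\omega$, Theorem \ref{thm:pp} and Corollary \ref{cor:dyn} hold for every $N$, every charge and every drive $W$. They also hold for bosons and for fermions, because the corresponding subspaces reduce $U_V$.

Similarly, consider a box $\prod_j(0,\ell_j)$ with Dirichlet or Neumann conditions, where $(\pi/\ell_j)^2\in\omega\Q$ for all $j$, and let $V\in L^q$ with $q>1+d/2$. Extend $V$ evenly to the torus $\prod_j\R/2\ell_j\Z$. The Floquet operator of the box is the restriction of that of the torus to the functions that are odd, respectively even, in each variable. It is therefore pure point.

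\section{Notation and preliminaries}

We write $e_k(x)=e^{ik\cdot x}$ for $k\in L$, and $e_\zeta(t,x)=e^{i\tau t+ik\cdot x}$ for $\zeta=(\tau,k)\in\omega\Z\times L$. Haar measures are normalized, so these functions form orthonormal bases of $\cH$ and of $L^2(\Sc\times M)$. For bounded $V$, the Floquet Hamiltonian
$$
K_V=-i\partial_t-\Delta+V
$$
is self-adjoint in $L^2(\Sc\times M)$ on the domain of $K_0$, and $K_0e_\zeta=(\tau+|k|^2)e_\zeta$. We use the standard correspondence \cite{How74,Yaj}: $K_V\phi=\lambda\phi$ if and only if
\begin{equation}\label{eq:HY}
\phi(t)=e^{i\lambda t}U_V(t)\phi(0)\qquad\text{with}\qquad U_V\phi(0)=e^{-i\lambda T}\phi(0).
\end{equation}
In particular, an eigenvector of $K_V$ is a continuous function $\Sc\to\cH$ of constant norm.

\subsection{Conventions}
\begin{enumerate}
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $\|\cdot\|_p$ is the $L^p$ norm. Inner products are linear in the second argument.
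\item A trigonometric polynomial is a finite linear combination of the $e_\zeta$.
\item $\pi_E$ is the orthogonal projection of $\R^d$ onto the subspace $E$.
\item Constants $C$ may change from line to line.
\end{enumerate}

\subsection{Basic properties of the propagator}

We quote two results from the literature.

\begin{theorem}[Strichartz estimates]\label{thm:str}
Let $M'$ be a flat torus of dimension $r$, let $T>0$ and let $2<p<2+4/r$. There is a constant $C$ such that
$$
\|e^{it\Delta}f\|_{L^p([0,T]\times M')}\leq C\|f\|_{L^2(M')}\qquad\text{for all }f\in L^2(M').
$$
\end{theorem}

For $r=1$ and $p\leq4$ this is due to Zygmund \cite{Zyg}. The full range is due to Deng, Fan, Guo, Guo and Luo \cite{DFGGL} for $r=1$, and to Wan and Yang \cite{WY} for $r\geq2$.

\begin{theorem}[Berti and Maspero \cite{BM}]\label{thm:growth}
Let $M$ be any flat torus and let $V\in C^\infty(\R\times M;\R)$ be bounded together with all its derivatives. For all $s,\varepsilon>0$ there is a constant $C$ such that every solution of \eqref{eq:schr} satisfies $\|u(t)\|_{H^s}\leq C(1+|t|)^\varepsilon\|u(0)\|_{H^s}$.
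\end{theorem}

The following consequences are routine. They hold for every pair $(M,T)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $V$ is admissible, then Duhamel's formula for \eqref{eq:schr} defines a strongly continuous unitary propagator, and there are real trigonometric polynomials $V_n$ with $\|U_{V_n}-U_V\|\to0$.
\item There are $p\in(2,\infty)$ and $C$ such that $\|f\|_p\leq C(\|f\|+\|K_0f\|)$ for all $f$ in the domain of $K_0$.
\item If $V$ is smooth, then $U_V$ has no absolutely continuous spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Each term of $V$ is the limit, in its own norm, of its Fej\'er means. These are real trigonometric polynomials of the same type. If $V$ is of type (A), then the Dyson series converges and $\|U_V-U_{\tilde V}\|\leq\int_0^T\|V(t)-\tilde V(t)\|_\infty\,dt$, which proves the claim.

Now consider a term of type (B), with data $E,r,q$, and put $p=2q/(q-1)$, so that $2<p<2+4/r$. Let $M_E$ be the flat torus with dual lattice $L\cap E$. Choose representatives $k_c$ of the cosets $c\in L/(L\cap E)$. Writing $f=\sum_ce_{k_c}f_c$ with $f_c\in L^2(M_E)$, we identify $\cH$ with $L^2(M_E;\ell^2)$. The term under consideration then acts as a scalar function on $M_E$, and the free evolution acts by
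$$
f_c\mapsto e^{-it|k_c|^2}(e^{it\Delta}f_c)(\,\cdot-2t\pi_Ek_c).
$$
By Theorem \ref{thm:str} and Minkowski's inequality, $f\mapsto e^{it\Delta}f$ is bounded from $\cH$ to $L^p(I\times M_E;\ell^2)$, uniformly in the interval $I=[t_0,t_1]\subset[0,T]$.

Let $Y$ be the intersection of $C(I;\cH)$ with these spaces, one for each term of type (B). By duality and the Christ--Kiselev lemma \cite{CK}, which applies because all exponents $p$ exceed $2$, the map $F\mapsto\int_{t_0}^te^{i(t-s)\Delta}F(s)\,ds$ is bounded into $Y$ from $L^1(I;\cH)$ and from each of the spaces $L^{p'}(I\times M_E;\ell^2)$. Since $1/p'=1/p+1/q$, a term of type (B) maps $Y$ into the corresponding space $L^{p'}$, with norm at most its $L^q(I\times M)$ norm. Hence, on short intervals, Duhamel's equation is solved in $Y$ by a Neumann series. The solution operator $\cH\to Y$ depends continuously, in operator norm, on the terms of $V$. Covering $[0,T]$ by finitely many short intervals, we get $U_{V_n}(t)\to U_V(t)$ in norm. The limit is therefore unitary.

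2) Let $f$ be a trigonometric polynomial and let $g(t)=e^{-it\Delta}f(t)$. Then $g'=ie^{-it\Delta}K_0f$ and $f(t)=e^{it\Delta}g(0)+\int_0^te^{it\Delta}g'(s)\,ds$. Theorem \ref{thm:str}, for any one exponent $p$, and Minkowski's inequality give
$$
\|f\|_p\leq C\Big(\|g(0)\|+\int_0^T\|g'(s)\|\,ds\Big)\leq C(\|f\|+\|K_0f\|).
$$
The general case follows by density.

3) This is an argument of Guarneri's type \cite{Gua}; for $d=1$ the statement goes back to Howland \cite{How89}. Let $g$ be a vector whose spectral measure has a bounded density. Such vectors are dense in the absolutely continuous subspace. By Plancherel's theorem, $\sum_n|\langle e_k,U_V^ng\rangle|^2\leq C$ uniformly in $k$. So for $R,N\geq1$ there is $n\in\{1,\dots,N\}$ with $\|\Pi_RU_V^ng\|^2\leq CR^d/N$. For $f\in H^1$, Theorem \ref{thm:growth} gives
$$
|\langle f,g\rangle|=|\langle U_V^nf,U_V^ng\rangle|\leq C(R^d/N)^{1/2}+CN^{\varepsilon}/R .
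$$
Take $R=N^{1/(2d)}$ and $\varepsilon=1/(4d)$, and let $N\to\infty$. We find that $g=0$.
\end{proof}

\section{$U_V$ has countable spectrum at resonance}\label{sec:pp}

In this section $(M,T)$ is resonant. Countability of the spectrum is not preserved by norm limits, so it would not suffice to prove it for trigonometric polynomials. Instead we construct one $C^*$-algebra $\cA$ that contains $U_V$ for all admissible $V$, and in which every normal element has countable spectrum. (Algebras with the latter property are called scattered \cite{Jen}.) The algebra is built from pieces $\cA_E$, indexed by the rational subspaces. The piece $\cA_E$ describes momentum transfers within $E$ that take place while $\pi_Ek$ is bounded. Each piece is isomorphic to an algebra of compact operators, and we will remove the pieces one dimension at a time.

By polarization, applied to a basis of $L$, there is $\nu\in\N$ such that
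\begin{equation}\label{eq:nu}
k\cdot l\in\frac{\omega}{\nu}\Z\qquad\text{for all }k,l\in L.
\end{equation}
For a rational subspace $E$, define the subgroup $Z_E=\nu L\cap E^\perp$ of $L$. We record three properties.
\begin{enumerate}
\item[(i)] $Z_E\cap Z_F=Z_{E+F}$ and $Z_E\cap E=\{0\}$.
\item[(ii)] The map $\pi_E$ is constant on each coset $c\in L/Z_E$. For every $R$, only finitely many cosets satisfy $|\pi_Ec|\leq R$.
\item[(iii)] The eigenvalue $e^{-iT|k|^2}$ of $U_0=e^{iT\Delta}$ depends only on the class of $k$ in $L/\nu L$.
\end{enumerate}
Property (i) is clear, and (iii) follows from \eqref{eq:nu}. For (ii), note that the coset of $k$ is determined by $\pi_Ek$ and by the class of $k$ in the finite group $L/\nu L$. In turn, $\pi_Ek$ is determined by the inner products of $k$ with a basis of $E$ taken from $L$. By \eqref{eq:nu}, these lie in a discrete set.

Let $S_m$ be the operator of multiplication by $e_m$. For $c\subset L$, let $1_c$ be the projection onto the closed span of $\{e_k:k\in c\}$. Define
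$$
\cA_E=\overline{\operatorname{span}}\,\{S_m1_c:\ m\in L\cap E,\ c\in L/Z_E\},
$$
where the closure is taken in operator norm.

\begin{lemma}\label{lem:graded}
For all rational subspaces $E,F$ we have $\cA_E^*=\cA_E$ and $\cA_E\cA_F\subset\cA_{E+F}$. The $C^*$-algebra $\cA_E$ is isomorphic to a $C^*$-algebra of compact operators on $\ell^2(L/Z_E)$.
\end{lemma}

\begin{proof}
We have
$$
(S_m1_c)^*=S_{-m}1_{c+m},\qquad S_m1_c\,S_{m'}1_{c'}=S_{m+m'}1_{(c-m')\cap c'} .
$$
If $c$ is a coset of $Z_E$ and $c'$ is a coset of $Z_F$, then by (i) the set $(c-m')\cap c'$ is either empty or a coset of $Z_{E+F}$. This proves the first statement.

To a finite sum $A=\sum a_{m,c}S_m1_c\in\cA_E$ associate the finite rank operator $\rho(A)=\sum a_{m,c}|c+m\rangle\langle c|$ on $\ell^2(L/Z_E)$. The operator $A$ is block diagonal with respect to the orbits of $L\cap E$ acting on $L$. The operator $\rho(A)$ is block diagonal with respect to the orbits of $L\cap E$ acting on $L/Z_E$. Since $Z_E\cap E=\{0\}$, the quotient map sends each orbit of the first kind bijectively onto an orbit of the second kind, and every orbit of the second kind arises in this way. Corresponding blocks of $A$ and $\rho(A)$ coincide. Hence $\rho$ is a well-defined isometric $*$-homomorphism, and it extends to $\cA_E$.
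\end{proof}

For $0\leq r\leq d$, let $\cJ_r$ be the closed span of all $\cA_E$ with $\dim E\geq r$. Put $\cJ_{d+1}=\{0\}$ and $\cA=\cJ_0$. By Lemma \ref{lem:graded}, $\cA$ is a $C^*$-algebra and
$$
\cA=\cJ_0\supset\cJ_1\supset\dots\supset\cJ_d\supset\cJ_{d+1}=\{0\}
$$
is a chain of closed two-sided ideals. The algebra $\cA_{\{0\}}$ consists of the Fourier multipliers that are periodic under $\nu L$. It contains the identity and, by (iii), the operator $U_0$.

\begin{lemma}\label{lem:inA}
If $V$ is admissible, then $U_V\in\cA$.
\end{lemma}

\begin{proof}
Since $\cA$ is closed, Item 1 of Lemma \ref{lem:basic} allows us to assume that $V=\sum_mv_m(t)e_m$ is a trigonometric polynomial. The Dyson series
$$
U_V=U_0\Big(1+\sum_{n\geq1}(-i)^n\sum_{m_1,\dots,m_n}D_{m_1,\dots,m_n}\Big)
$$
converges in norm. Here the inner sum is finite, and
$$
D_{m_1,\dots,m_n}=\int_{0<t_1<\dots<t_n<T}\tilde V_{m_n}(t_n)\cdots\tilde V_{m_1}(t_1)\,dt,\qquad \tilde V_m(t)=v_m(t)e^{-it\Delta}S_me^{it\Delta}.
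$$
It suffices to show that $D_{m_1,\dots,m_n}\in\cA_E$, where $E=\operatorname{span}(m_1,\dots,m_n)$.

We have $\tilde V_m(t)e_k=v_m(t)e^{it(|k+m|^2-|k|^2)}e_{k+m}$. Put $b_j=|m_1+\dots+m_j|^2-|m_1+\dots+m_{j-1}|^2$. Then $D_{m_1,\dots,m_n}e_k=g(k)e_{k+m_1+\dots+m_n}$, with
$$
g(k)=\int_{0<t_1<\dots<t_n<T}\ \prod_{j=1}^nv_{m_j}(t_j)e^{it_jb_j}\,e^{2it_jk\cdot m_j}\,dt .
$$
This is the Fourier transform of a fixed function in $L^1(\R^n)$, evaluated at $(2k\cdot m_1,\dots,2k\cdot m_n)$. The linear map $\xi\mapsto(\xi\cdot m_j)_j$ vanishes on $E^\perp$ and is injective on $E$. So $g(k)$ depends only on $\pi_Ek$, and by the Riemann--Lebesgue lemma it tends to zero as $|\pi_Ek|\to\infty$. By (ii), the series $\sum_{c\in L/Z_E}g(c)1_c$ converges in operator norm. Therefore
$$
D_{m_1,\dots,m_n}=\sum_{c\in L/Z_E}g(c)\,S_{m_1+\dots+m_n}1_c\in\cA_E. \qedhere
$$
\end{proof}

The next lemma plays the role that the compactness of connected diagrams plays in the $N$-body problem.

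\begin{lemma}\label{lem:layer}
Let $0\leq r\leq d$ and let $B\in\cJ_r$ be self-adjoint. The spectrum of the image of $B$ in $\cA/\cJ_{r+1}$ has no accumulation point other than $0$.
\end{lemma}

\begin{proof}
Let $\kappa:\cA\to\cA/\cJ_{r+1}$ be the quotient map. If $E\neq F$ both have dimension $r$, then $\dim(E+F)>r$, and so $\kappa(\cA_E)\kappa(\cA_F)=\{0\}$ by Lemma \ref{lem:graded}. It follows that
$$
(A_E)_E\mapsto\sum_E\kappa(A_E)
$$
is a $*$-homomorphism on every finite direct sum of algebras $\cA_E$ with $\dim E=r$. It is thus contractive, and it extends to the $c_0$-direct sum $\mathcal C$ of all these algebras. The range of the extension is closed, as for any $*$-homomorphism of $C^*$-algebras, and it is dense in $\kappa(\cJ_r)$. So $\kappa(B)$ is the image of some $B_1\in\mathcal C$, which we may take self-adjoint.

By Lemma \ref{lem:graded}, $\mathcal C$ is isomorphic to a $C^*$-algebra of compact operators on $\bigoplus_E\ell^2(L/Z_E)$. Hence the spectrum of $B_1$ can accumulate only at $0$. The nonzero spectrum of $\kappa(B)$ is contained in that of $B_1$.
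\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
By Lemma \ref{lem:inA}, $U_V$ is a unitary element of $\cA$. For $1\leq r\leq d+1$, let $\Sigma_r$ be the spectrum of its image in $\cA/\cJ_r$, and put $\Sigma_0=\emptyset$. Then $\Sigma_{d+1}=\sigma(U_V)$. We claim that
\begin{equation}\label{eq:derived}
\Sigma_{r+1}'\subset\Sigma_r\qquad\text{for }0\leq r\leq d.
\end{equation}
Let $z_0\notin\Sigma_r$. Choose a continuous function $f:\C\to\R$ that vanishes on $\Sigma_r$ and equals $1+|z-z_0|$ near $z_0$. Continuous functional calculus commutes with quotient maps. Hence $f(U_V)\in\cJ_r$, and the image of $f(U_V)$ in $\cA/\cJ_{r+1}$ has spectrum $f(\Sigma_{r+1})$. If $z_0$ were an accumulation point of $\Sigma_{r+1}$, then $1$ would be an accumulation point of $f(\Sigma_{r+1})$. This contradicts Lemma \ref{lem:layer} and proves \eqref{eq:derived}.

By induction, $\sigma(U_V)^{(j)}\subset\Sigma_{d+1-j}$, and so $\sigma(U_V)^{(d+1)}=\emptyset$. The spectrum is thus the union of the $d+1$ discrete sets $\sigma(U_V)^{(j)}\setminus\sigma(U_V)^{(j+1)}$, and it is countable. Every spectral measure of $U_V$ is carried by this countable set, hence it is a point measure.
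\end{proof}

\begin{remark}
The number $d+1$ is optimal. Take the standard torus, $T=2\pi$ and $V=2\sum_j\cos x_j$. The periodic eigenvalues of $-\partial_x^2+2\cos x$ are $n^2+(2n^2)^{-1}+o(n^{-2})$. So for $d=1$ the Floquet spectrum $\Sigma$ accumulates at $1$. For general $d$ the spectrum is the product set $\Sigma^d=\{z_1\cdots z_d: z_j\in\Sigma\}$. Since $(\Sigma^{j+1})'\supset\Sigma^j$, we get $1\in\sigma(U_V)^{(d)}$. For $d\geq2$ the essential spectrum is infinite, so that $U_V$ is not a compact perturbation of a multiple of $U_0$.
\end{remark}

\section{Floquet eigenfunctions of constant modulus}\label{sec:rigid}

Adding a function of $t$ to the potential only multiplies $U_V$ by a phase. From now on we therefore work in the Fr\'echet space
$$
\cV=\Big\{V\in C^\infty(\Sc\times M;\R):\ \int_MV(t,x)\,dx=0\text{ for all }t\Big\}.
$$
To prove Theorem \ref{thm:sc}, we will need to move a given eigenvalue by varying $V$ within $\cV$. At first order this is possible unless the eigenfunction has constant modulus. In this section we exclude that case.

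\begin{theorem}\label{thm:rigid}
Let $(M,T)$ be arbitrary and let $V\in\cV$. If $K_V$ has an eigenvector $\phi$ with $|\phi|=1$ almost everywhere, then $V=0$.
\end{theorem}

For smooth $\phi$ this is a short computation. But $K_V$ is not elliptic, and its eigenvectors have no a priori regularity. We obtain regularity from the constraint $|\phi|=1$. The idea is that the time frequencies of $\phi$ are mostly negative, whereas those of $1/\phi=\bar\phi$ are mostly positive. Regularity theorems of this kind for unimodular functions on the circle are due to Peller and Khrushchev \cite{PK}.

\begin{lemma}\label{lem:H1}
Under the assumptions of Theorem \ref{thm:rigid}, we have $\nabla_x\phi\in L^2(\Sc\times M)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the eigenvalue. For $N\geq1$, let $Q_N^+$ and $Q_N^-$ be the projections onto the time frequencies $\tau>N$ and $\tau<-N$. Since $K_0\phi\in L^2$ and $\tau+|k|^2\geq\tau$, we have
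\begin{equation}\label{eq:plus}
\|Q_N^+\phi\|\leq C/N .
\end{equation}
We will show that $a(N):=\|Q_N^-\phi\|$ obeys the same bound.

Fix $\beta\in C_c^\infty((-2,2))$ with $0\leq\beta\leq1$ and $\beta=1$ on $[-1,1]$, and let $B_N=\beta(-i\partial_t/N)$. This operator is convolution in $t$ with $N\check\beta(Nt)$. So it is bounded on $L^\infty$ uniformly in $N$, and $\|[B_N,V]\|\leq C/N$. Put $\phi_N=\phi-B_N\phi$. Then $\|\phi_N\|\leq a(N)+C/N$ and
$$
K_0\phi_N=(\lambda-V)\phi_N+[B_N,V]\phi .
$$
Item 2 of Lemma \ref{lem:basic} gives, for some $p>2$,
\begin{equation}\label{eq:Lp}
\|\phi_N\|_p\leq C\big(a(N)+1/N\big).
\end{equation}

Next we use $\bar\phi\phi=1$. It implies $Q^-_{4N}(\bar\phi\phi_N)=-Q^-_{4N}(\bar\phi\,B_N\phi)$. The time frequencies of $B_N\phi$ lie in $[-2N,2N]$. Hence only the frequencies $\tau<-2N$ of $\bar\phi$ contribute on the right, and these form the function $\overline{Q^+_{2N}\phi}$. By \eqref{eq:plus},
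\begin{equation}\label{eq:toeplitz}
\|Q^-_{4N}(\bar\phi\phi_N)\|\leq\|Q_{2N}^+\phi\|\,\|B_N\phi\|_\infty\leq C/N .
\end{equation}

Define $p_*<\infty$ by $1/p+1/p_*=1/2$. Given $\varepsilon\in(0,1)$, choose a Fej\'er mean $\eta$ of $\phi$ with $\|\phi-\eta\|_{p_*}\leq\varepsilon$. Note that $|\eta|\leq1$. Let $N$ be larger than the modulus of every time frequency of $\eta$. Then $Q_{5N}^-(\eta g)=Q_{5N}^-(\eta\,Q_{4N}^-g)$ for every $g\in L^2$. We apply $Q^-_{5N}$ to the identity
$$
\phi_N=\eta\,\bar\phi\phi_N+(\phi-\eta)\bar\phi\phi_N
$$
and use $Q_{5N}^-\phi_N=Q_{5N}^-\phi$, H\"older's inequality, \eqref{eq:Lp} and \eqref{eq:toeplitz}. The result is
$$
a(5N)\leq C\varepsilon\,a(N)+C/N,
$$
with $C$ independent of $\varepsilon$ and $N$. Fix $\varepsilon$ with $C\varepsilon\leq1/10$. Then $5N\,a(5N)\leq\frac12N a(N)+5C$ for all large $N$. Since $a$ is nonincreasing, it follows that $Na(N)$ is bounded.

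Together with \eqref{eq:plus}, this gives $\sum_\zeta|\tau||\langle e_\zeta,\phi\rangle|^2<\infty$. As $|k|^2\leq|\tau|+\big|\tau+|k|^2\big|$ and $K_0\phi\in L^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:H1} and the equation, $\phi\in L^2(\Sc;H^1)$ and $\partial_t\phi\in L^2(\Sc;H^{-1})$. At this regularity, the two identities below hold in the sense of distributions, by mollification. The current $J=-i\bar\phi\nabla\phi$ belongs to $L^2$. It is real because $|\phi|=1$, and $\nabla\phi=iJ\phi$. The continuity equation $\partial_t|\phi|^2+2\operatorname{div}J=0$ gives $\operatorname{div}J=0$. Moreover
$$
i(\partial_aJ_b-\partial_bJ_a)=\partial_a\bar\phi\,\partial_b\phi-\partial_b\bar\phi\,\partial_a\phi=J_aJ_b-J_bJ_a=0 .
$$
A vector field on a flat torus with zero divergence and zero curl is constant. So $J=J(t)$, and for almost every $t$ we have $\phi(t)=\alpha(t)e_{J(t)}$ with $J(t)\in L$ and $|\alpha(t)|=1$. By \eqref{eq:HY}, $\phi$ is continuous with values in $\cH$, and so $J(t)=k$ does not depend on $t$. The eigenvalue equation now reads $V\alpha=(\lambda+i\partial_t-|k|^2)\alpha$. Thus $V$ does not depend on $x$, and since $V\in\cV$, it vanishes.
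\end{proof}

\section{Generic absence of eigenvalues away from resonance}\label{sec:sc}

In this section $(M,T)$ is not resonant, and we prove Theorem \ref{thm:sc}. Suppose that an eigenvector of $K_V$ persists, nearly unchanged, on an open set of potentials. By Theorem \ref{thm:rigid}, its eigenvalue must move with $V$. The quasi-energies of fast particles are dense, and they hardly move at all. We can therefore tune the eigenvalue to one of them. A tiny coupling then mixes the two states, which contradicts persistence.

A coupling to momentum $k$ that is small in $C^\infty$ is smaller than any power of $1/|k|$. So we need quasi-modes of arbitrary polynomial accuracy. They are time-dependent analogues of the perturbatively stable eigenfunctions of \cite{FKT}.

\begin{lemma}\label{lem:quasi}
Let $V_0,V_1\in\cV$ be trigonometric polynomials, let $V_s=(1-s)V_0+sV_1$, and let $c\in\R$ and $A\in\N$. There are frequencies $\zeta_j=(\tau_j,k_j)$ with $|k_j|\to\infty$ and $\tau_j+|k_j|^2\to c$, continuous functions $\gamma_j:[0,1]\to\R$, and trigonometric polynomials $\chi_{j,s}$ such that, uniformly in $s\in[0,1]$,
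$$
\gamma_j(s)\to c,\qquad\|\chi_{j,s}-e_{\zeta_j}\|\to0,\qquad\|(K_{V_s}-\gamma_j(s))\chi_{j,s}\|\leq C|k_j|^{-A}.
$$
\end{lemma}

\begin{proof}
Choose $R$ so that every sum of at most $2A+1$ frequencies of $V_0$ and $V_1$ has length at most $R$. Let $\mathcal P$ be the span of the $e_\zeta$ with $|\zeta|\leq R$.

\emph{Choice of the frequencies.} There is $\hat k\in L$ such that
$$
|\hat k|^2\notin\omega\Q\qquad\text{and}\qquad\hat k\cdot m\neq0\quad\text{for all }m\in L\text{ with }0<|m|\leq R.
$$
Indeed, since $(M,T)$ is not resonant, there is a $\Q$-linear map $\ell:\R\to\Q$ with $\ell(\omega)=0$ such that $\ell(|k|^2)$ does not vanish identically on $L$. Then $\ell(|k|^2)\prod_m(k\cdot m)$ is a nonzero polynomial in the integer coordinates of $k$, and we take for $\hat k$ a point where it is nonzero. By Weyl's equidistribution theorem, there are integers $n_j\to\infty$ and $\tau_j\in\omega\Z$ with $\tau_j+n_j^2|\hat k|^2\to c$. We put $k_j=n_j\hat k$. In the rest of the proof $j$ is large, we drop the indices $j$ and $s$, and we write $h=1/|k|$.

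\emph{Perturbation series.} For a trigonometric polynomial $a$ we have
$$
K_V(e_\zeta a)=e_\zeta\big(\tau+|k|^2+D+V\big)a,\qquad D=K_0-2ik\cdot\nabla_x .
$$
The eigenvalue of $D$ on $e_{(\sigma,m)}$ is $\sigma+|m|^2+2k\cdot m$. Let $P$ be the projection onto the functions that do not depend on $x$, and let $P^\perp=1-P$. Since $V\in\cV$, we have $PVP=0$. By the choice of $\hat k$, the operator $D$ is invertible on the functions in $\mathcal P$ that are orthogonal to the constants. Its inverse $G$ commutes with $P$ and satisfies
$$
\|GP\|\leq1/\omega,\qquad\|GP^\perp\|\leq Ch .
$$
Put $a_0=1$ and, for $1\leq l\leq2A$,
$$
\mu_l=\langle1,Va_{l-1}\rangle,\qquad w_l=Va_{l-1}-\sum_{i=1}^l\mu_ia_{l-i},\qquad a_l=-Gw_l .
$$
This is well defined because, inductively, $w_l$ and $a_l$ lie in $\mathcal P$ and are orthogonal to the constants. We claim that
\begin{equation}\label{eq:RS}
|\mu_l|+\|Pa_l\|\leq Ch^{l/2},\qquad\|P^\perp a_l\|\leq Ch^{(l+1)/2}.
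\end{equation}
The bounds on $a_0$ are trivial. Assume \eqref{eq:RS} for all smaller indices. Then $PVa_{l-1}=PVP^\perp a_{l-1}=O(h^{l/2})$. Hence $\mu_l$ and $Pw_l$ are $O(h^{l/2})$, while $P^\perp w_l=O(h^{(l-1)/2})$. Applying $G$ gives \eqref{eq:RS}.

Let $a=\sum_{l=0}^{2A}a_l$ and $\mu=\sum_{l=1}^{2A}\mu_l$. Since $Da_0=0$ and $Da_l=-w_l$, we have
$$
(D+V-\mu)a=Va_{2A}-\sum_{\substack{i,l\leq2A\\ i+l>2A}}\mu_ia_l=O(h^A).
$$
Also $a=1+O(h^{1/2})$ and $\mu=O(h^{1/2})$. As $D+V$ is symmetric, it follows that $\operatorname{Im}\mu=O(h^A)$. So $\chi=e_\zeta a$ and $\gamma=\tau+|k|^2+\operatorname{Re}\mu$ have the required properties. All constants are uniform in $s$, and $\gamma$ is a polynomial in $s$.
\end{proof}

For a unit vector $f\in L^2(\Sc\times M)$, define $b(f)=\max_\zeta|\langle e_\zeta,f\rangle|\in(0,1]$ and
$$
F_f=\big\{V\in\cV:\ K_V\text{ has an eigenvector }\phi\text{ with }\|\phi-f\|\leq b(f)/10\big\}.
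$$
Here $\phi$ need not be normalized. We will show that $F_f$ is closed and has empty interior. Fix $f$, and write $b=b(f)$ and $\delta=b/10$. We repeatedly use the following identity: if $K_V\phi=\lambda\phi$ and $K_{V'}\phi'=\lambda'\phi'$, then
\begin{equation}\label{eq:FH}
(\lambda'-\lambda)\langle\phi,\phi'\rangle=\langle\phi,(V'-V)\phi'\rangle .
\end{equation}

\begin{lemma}\label{lem:closed}
For $V\in F_f$, all eigenvectors of $K_V$ within distance $\delta$ of $f$ have the same eigenvalue $\lambda(V)$. We have $|\lambda(V)-\lambda(V')|\leq2\|V-V'\|_\infty$ for $V,V'\in F_f$. The set $F_f$ is closed.
\end{lemma}

\begin{proof}
If $\phi$ and $\phi'$ are within distance $\delta\leq1/10$ of $f$, then
$$
\|\phi\|\,\|\phi'\|\leq(1+\delta)^2\leq2(1-2\delta-\delta^2)\leq2|\langle\phi,\phi'\rangle| .
$$
So the first two statements follow from \eqref{eq:FH}. Now let $V_n\in F_f$ converge to $V$, with corresponding eigenvectors $\phi_n$. Then $\lambda(V_n)$ converges to some $\lambda$. A subsequence of $\phi_n$ converges weakly to some $\phi$ with $\|\phi-f\|\leq\delta$, so $\phi\neq0$. For $g$ in the domain of $K_0$ we have, along this subsequence,
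$$
\langle(K_V-\lambda)g,\phi\rangle=\lim_n\langle(K_{V_n}-\lambda(V_n))g,\phi_n\rangle=0 .
$$
By self-adjointness, $K_V\phi=\lambda\phi$.
\end{proof}

\begin{lemma}\label{lem:constant}
If $O\subset F_f$ is convex and open in $\cV$, then $\lambda$ is constant on $O$.
\end{lemma}

\begin{proof}
Suppose not. Trigonometric polynomials are dense in $\cV$ and $\lambda$ is continuous. So there are trigonometric polynomials $V_0,V_1\in O$ and $c\in\R$ with $\lambda(V_0)<c<\lambda(V_1)$. The segment $(V_s)_{0\leq s\leq1}$ is a compact subset of $O$. Hence there are $r\in\N$ and $\varrho>0$ such that $V_s+W\in O$ for all $s$ and all $W\in\cV$ with $\|W\|_{C^r}\leq\varrho$.

Apply Lemma \ref{lem:quasi} with $A=2r+2$. For large $j$, the continuous function $\lambda(V_s)-\gamma_j(s)$ changes sign on $[0,1]$, so it vanishes at some $s_j$. Write $V=V_{s_j}$ and $\chi=\chi_{j,s_j}$. Then
\begin{equation}\label{eq:tuned}
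\|(K_V-\lambda(V))\chi\|\leq C|k_j|^{-2r-2}.
\end{equation}
Fix $\zeta_*$ with $|\langle e_{\zeta_*},f\rangle|=b$, and put
$$
W=e_{\zeta_j-\zeta_*}+e_{\zeta_*-\zeta_j},\qquad\varepsilon=|k_j|^{-2r-1}.
$$
For large $j$ we have $W\in\cV$ and $\|W\|_\infty=2$. Since $|\tau_j|\leq C|k_j|^2$, we also have $\|W\|_{C^r}\leq C|k_j|^{2r}$. So $V'=V+\varepsilon W$ belongs to $O$ for large $j$. Let $\phi'$ be an eigenvector of $K_{V'}$ with $\|\phi'-f\|\leq\delta$. Pairing its eigenvalue equation with $\chi$ gives
$$
0=\big\langle(K_V-\lambda(V))\chi,\phi'\big\rangle+\big(\lambda(V)-\lambda(V')\big)\langle\chi,\phi'\rangle+\varepsilon\langle W\chi,\phi'\rangle .
$$
The first term is $o(\varepsilon)$ by \eqref{eq:tuned}, and $|\lambda(V)-\lambda(V')|\leq4\varepsilon$ by Lemma \ref{lem:closed}. We divide by $\varepsilon$ and use $\|\chi-e_{\zeta_j}\|\to0$ and $We_{\zeta_j}=e_{\zeta_*}+e_{2\zeta_j-\zeta_*}$. This yields, as $j\to\infty$,
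$$
|\langle e_{\zeta_*},\phi'\rangle|\leq|\langle e_{2\zeta_j-\zeta_*},\phi'\rangle|+4|\langle e_{\zeta_j},\phi'\rangle|+o(1).
$$
The left side is at least $b-\delta$. The right side is at most $5\delta+o(1)$, because the Fourier coefficients of $f$ tend to zero. Thus $b\leq6\delta$, which contradicts $b=10\delta$.
\end{proof}

\begin{lemma}\label{lem:interior}
The set $F_f$ has empty interior in $\cV$.
\end{lemma}

\begin{proof}
Otherwise $F_f$ contains a nonempty convex open set $O$. By Lemma \ref{lem:constant}, $\lambda(V)$ equals a constant $\lambda$ on $O$. For $V\in O$, let $\psi_V$ be the orthogonal projection of $f$ onto $\ker(K_V-\lambda)$. It is nonzero, since this kernel contains a vector within distance $\delta$ of $f$. By the spectral theorem,
$$
w(V):=\|\psi_V\|^2=\inf_{y>0}\,y^2\|(K_V-\lambda-iy)^{-1}f\|^2 .
$$
So $w$ is an infimum of continuous functions, and hence it is upper semicontinuous. As $O$ is a Baire space, the continuity points of $w$ are dense in $O$. Fix a continuity point $V\neq0$.

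Let $W\in\cV$ and put $\psi_n=\psi_{V+W/n}$ for large $n$. Pass to a subsequence that converges weakly to some $\psi$. As in the proof of Lemma \ref{lem:closed}, $\psi\in\ker(K_V-\lambda)$. Therefore
$$
\langle\psi_V,\psi\rangle=\langle f,\psi\rangle=\lim_nw(V+W/n)=w(V),\qquad\|\psi\|^2\leq\lim_nw(V+W/n)=w(V).
$$
It follows that $\|\psi-\psi_V\|^2\leq0$, that is, $\psi=\psi_V$. By \eqref{eq:FH} with $\lambda'=\lambda$, we have $\langle\psi_V,W\psi_n\rangle=0$. In the limit,
$$
\int_{\Sc\times M}W|\psi_V|^2=0 .
$$
This holds for every $W\in\cV$, so $|\psi_V|^2$ does not depend on $x$. By \eqref{eq:HY}, it does not depend on $t$ either. A multiple of $\psi_V$ thus has modulus one, and Theorem \ref{thm:rigid} gives $V=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Let $\mathcal D$ be a countable dense subset of the unit sphere of $L^2(\Sc\times M)$. The function $b$ is continuous and positive on that sphere. So every unit vector $\phi$ satisfies $\|\phi-f\|\leq b(f)/10$ for some $f\in\mathcal D$. By \eqref{eq:HY}, the set of $V\in\cV$ for which $U_V$ has an eigenvalue is therefore $\bigcup_{f\in\mathcal D}F_f$. By Lemmas \ref{lem:closed} and \ref{lem:interior} and the Baire category theorem, its complement $\mathcal G$ is a dense $G_\delta$ subset of $\cV$.

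The space $C^\infty(\Sc\times M;\R)$ is the topological direct sum of $\cV$ and $C^\infty(\Sc;\R)$, and the second component only changes $U_V$ by a phase. So $\mathcal G+C^\infty(\Sc;\R)$ is a dense $G_\delta$ set of potentials for which $U_V$ has no eigenvalues. By Item 3 of Lemma \ref{lem:basic}, the spectrum of these operators is purely singular continuous.
\end{proof}

\begin{remark}\label{rem:1d}
For Corollary \ref{cor:iff}, the case $d=1$ of Theorem \ref{thm:sc} is enough, and in that case Item 2 of Lemma \ref{lem:basic} needs only Zygmund's inequality. Indeed, choose $m\in L$ with $|m|^2\notin\omega\Q$, and let $V$ depend on $x$ only through $m\cdot x$. The closed span of $\{e_{nm}:n\in\Z\}$ reduces $U_V$. On this subspace, \eqref{eq:schr} is the equation on the circle with dual lattice $|m|\Z$, which is not resonant. So for a generic such $V$, this subspace contains no eigenvector.
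\end{remark}

\begin{thebibliography}{99}

\bibitem{ABG} W.~O. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.

\bibitem{AM} N. Anantharaman and F. Maci\`a, Semiclassical measures for the Schr\"odinger equation on the torus, \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{ADE} J. Asch, P. Duclos and P. Exner, Stability of driven systems with growing gaps, quantum rings, and Wannier ladders, \emph{J. Stat. Phys.} 92 (1998).

\bibitem{BLM} D. Bambusi, B. Langella and R. Montalto, Growth of Sobolev norms for unbounded perturbations of the Schr\"odinger equation on flat tori, \emph{J. Differential Equations} 318 (2022).

\bibitem{Bel} J. Bellissard, Stability and instability in quantum mechanics, in \emph{Trends and Developments in the Eighties}, World Scientific, 1985.

\bibitem{BM} M. Berti and A. Maspero, Long time dynamics of Schr\"odinger and wave equations on flat tori, \emph{J. Differential Equations} 267 (2019).

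\bibitem{Bou1} J. Bourgain, Growth of Sobolev norms in linear Schr\"odinger equations with quasi-periodic potential, \emph{Comm. Math. Phys.} 204 (1999).

\bibitem{Bou2} J. Bourgain, On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential, \emph{J. Anal. Math.} 77 (1999).

\bibitem{CG} G. Casati and I. Guarneri, Non-recurrent behaviour in quantum dynamics, \emph{Comm. Math. Phys.} 95 (1984).

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001).

\bibitem{DHLV} W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, Stark localization of interacting particles, arXiv:2602.23352.

\bibitem{dRMS} R. del Rio, N. Makarov and B. Simon, Operators with singular continuous spectrum II. Rank one operators, \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, Sharp Strichartz estimates on the one-dimensional torus, arXiv:2609.18670.

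\bibitem{DLSV} P. Duclos, O. Lev, P. \v{S}\v{t}ov\'{\i}\v{c}ek and M. Vittot, Progressive diagonalization and applications, arXiv:math-ph/0405014.

\bibitem{DS} P. Duclos and P. \v{S}\v{t}ov\'{\i}\v{c}ek, Floquet Hamiltonians with pure point spectrum, \emph{Comm. Math. Phys.} 177 (1996).

\bibitem{EK} L.~H. Eliasson and S.~B. Kuksin, On reducibility of Schr\"odinger equations with quasiperiodic in time potentials, \emph{Comm. Math. Phys.} 286 (2009).

\bibitem{EV} V. Enss and K. Veseli\'c, Bound states and propagating states for time-dependent Hamiltonians, \emph{Ann. Inst. H. Poincar\'e Sect. A} 39 (1983).

\bibitem{FKT} J. Feldman, H. Kn\"orrer and E. Trubowitz, The perturbatively stable spectrum of a periodic Schr\"odinger operator, \emph{Invent. Math.} 100 (1990).

\bibitem{Gor} A.~Ya. Gordon, Pure point spectrum under 1-parameter perturbations and instability of Anderson localization, \emph{Comm. Math. Phys.} 164 (1994).

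\bibitem{Gua} I. Guarneri, Spectral properties of quantum diffusion on discrete lattices, \emph{Europhys. Lett.} 10 (1989).

\bibitem{How74} J.~S. Howland, Stationary scattering theory for time-dependent Hamiltonians, \emph{Math. Ann.} 207 (1974).

\bibitem{How89} J.~S. Howland, Floquet operators with singular spectrum I, II, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 50 (1989).

\bibitem{Hun} W. Hunziker, On the spectra of Schr\"odinger multiparticle Hamiltonians, \emph{Helv. Phys. Acta} 39 (1966).

\bibitem{IS} F.~M. Izrailev and D.~L. Shepelyanskii, Quantum resonance for a rotator in a nonlinear periodic field, \emph{Theoret. and Math. Phys.} 43 (1980).

\bibitem{Jen} H.~E. Jensen, Scattered $C^*$-algebras, \emph{Math. Scand.} 41 (1977).

\bibitem{PK} V.~V. Peller and S.~V. Khrushchev, Hankel operators, best approximations, and stationary Gaussian processes, \emph{Russian Math. Surveys} 37 (1982).

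\bibitem{Sim} B. Simon, Operators with singular continuous spectrum I. General operators, \emph{Ann. of Math.} 141 (1995).

\bibitem{WY} Z. Wan and K. Yang, Lossless subcritical decoupling for positively curved hypersurfaces, arXiv:2612.48329.

\bibitem{Wang} W.-M. Wang, Bounded Sobolev norms for linear Schr\"odinger equations under resonant perturbations, \emph{J. Funct. Anal.} 254 (2008).

\bibitem{Yaj} K. Yajima, Scattering theory for Schr\"odinger equations with potentials periodic in time, \emph{J. Math. Soc. Japan} 29 (1977).

\bibitem{Zyg} A. Zygmund, On Fourier coefficients and transforms of functions of two variables, \emph{Studia Math.} 50 (1974).

\end{thebibliography}

\end{document}
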